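\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,fullpage}
\usepackage{amsthm,hyperref}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tol}{\mathsf{Tol}}
\newcommand{\Tolna}{\mathsf{Tol}_{\mathrm{na}}}
\newcommand{\Erna}{\mathsf{Er}_{\mathrm{na}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Tolerance in Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A standard property tester must accept the inputs that satisfy a property. A tolerant tester must also accept the inputs that are close to it. Fischer and Fortnow showed that a property of $n$-bit strings can be testable with a constant number of queries and yet require $n^{\Omega(1)}$ queries to test tolerantly. The best lower bound of this kind so far, due to Ben-Eliezer, Fischer, Levi and Rothblum, is $\Omega(n/\log^{(\ell)}n)$ for every fixed $\ell$, where $\log^{(\ell)}$ is the $\ell$ times iterated logarithm.

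We show that the gap can be linear. For every constant $\alpha>0$, there is a property that can be $\eps$-tested with $O(1/\eps)$ queries, but requires $\Omega(n)$ queries if an $\alpha$ fraction of errors is to be tolerated. The quantifiers cannot be swapped: we prove that no constant-query testable property has a linear lower bound for every $\alpha$ at all large input lengths.

We then determine the largest gap for general parameters. For properties with a nonadaptive $q$-query tester, the worst-case cost of tolerating $t$ errors is $\Theta(\min\{n,\,tq\log q\})$ queries. For properties with an adaptive $q$-query tester, the factor $q\log q$ becomes $\binom{q}{\le t}^{\Theta(1)}$. Finally, we give properties that require $\Omega(n)$ queries to test and have constant-query PCPs of proximity of linear length. Our upper and lower bounds both start from the erasure-resilient view of testing of Dixit, Raskhodnikova, Thakurta and Varma. They use no PCP machinery.
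\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks how much it can cost to make a property tester robust to errors in its input. A tester~\cite{RS96,GGR98} distinguishes the strings that satisfy a property from those that are far from it. It may reject a string that is a single bit away from the property. Parnas, Ron and Rubinfeld~\cite{PRR06} introduced \emph{tolerant} testers, which must accept all strings that are close to the property. It has been known for twenty years that tolerance can be expensive even when the standard tester makes only a constant number of queries~\cite{FF06}. It has remained open whether it can force the tester to read a constant fraction of the input.

Our starting point is the work of Dixit, Raskhodnikova, Thakurta and Varma~\cite{DRTV18}. They placed a third model between the standard and the tolerant one. In their model, an adversary erases some input values, and the tester must accept if some \emph{restoration} of the erased values satisfies the property. They traced the failure of standard testers in this model to one cause, which is reliance on a few specific input positions. We use this idea in both directions to determine the worst-case price of tolerance.

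\subparagraph*{Generic transformations} Given any standard tester, we identify the positions on which it relies, treat their values as unknown, and test many restorations of them at once. In Section~\ref{sec:generic}, we show that this gives a tolerant tester for every property.

\subparagraph*{Properties for which tolerance is expensive} In Sections~\ref{sec:linear} and~\ref{sec:general}, we prove matching lower bounds. We construct properties whose testers rely on a short part of the input. When that part is erased, deciding whether it can be restored is hard.

\subparagraph*{Relationships to proof systems} The short part can also be viewed as a proof about the rest of the input. In Section~\ref{sec:proofs}, this gives proofs of proximity of optimal length for properties that are maximally hard to test.

\subsection{The Testing Models}\label{sec:models}

A \emph{property} is a nonempty set $\cP\subseteq\{0,1\}^n$. In asymptotic statements, it is a sequence of such sets, one for each $n$. We write $\dist$ for the Hamming distance, without normalization. A string $x$ is \emph{$\eps$-far} from $\cP$ if $\dist(x,\cP)\ge\eps n$. A \emph{restoration} of $x\in\{0,1,\perp\}^n$ is a string obtained by replacing each erased symbol $\perp$ with a bit. All logarithms written as $\log$ are binary.

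\begin{definition}[Testers]\label{def:testers}
Each of the following algorithms has oracle access to a string $x$ of length $n$ and must give the required answer with probability at least $2/3$.
\begin{itemize}
\item An \emph{$\eps$-tester} for $\cP$ accepts if $x\in\cP$, and rejects if $x$ is $\eps$-far from $\cP$.
\item A \emph{$t$-tolerant $\eps$-tester} accepts if $\dist(x,\cP)\le t$, and rejects if $x$ is $\eps$-far from $\cP$.
\item A \emph{$t$-erasure-resilient $\eps$-tester} gets a string with at most $t$ erased symbols. It accepts if some restoration is in $\cP$, and rejects if every restoration is $\eps$-far from $\cP$.
\end{itemize}
A tester has \emph{one-sided error} if it never errs on inputs that it must accept. It is \emph{nonadaptive} if its queries depend only on its random seed.
\end{definition}

Here $t$ is a number of positions. The $(\alpha,\eps)$-tolerant testers of~\cite{PRR06} correspond to $t=\lfloor\alpha n\rfloor$. In~\cite{DRTV18}, the distance of a partially erased string is normalized by the number of nonerased positions. That only enlarges the set of inputs to be rejected, so our lower bounds hold under their definition as well. As observed in~\cite{DRTV18}, a tolerant tester becomes erasure-resilient if it reads every $\perp$ as $0$.

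\begin{definition}[Proofs of proximity~\cite{BGHSV06,DR06,GR18}]\label{def:pcpp}
A \emph{verifier} for $\cP$ with proof length $p$ gets $\eps$ and oracle access to $x\in\{0,1\}^n$ and $\pi\in\{0,1\}^p$. If $x\in\cP$, some $\pi$ makes it accept with probability $1$. If $x$ is $\eps$-far from $\cP$, every $\pi$ makes it reject with probability at least $2/3$. In a \emph{PCP of proximity} (PCPP), queries to both oracles are counted. In an \emph{MA proof of proximity} (MAP), the verifier reads $\pi$ for free.
\end{definition}

\subsection{Questions We Consider}\label{sec:questions}

\subparagraph{The gap between standard and tolerant testing} A constant-query tester whose individual queries are uniformly distributed tolerates a constant fraction of errors~\cite{PRR06}. For dense graphs, every constant-query testable property has a constant-query tolerant tester~\cite{FN07}; see~\cite{CS26} for a recent quantitative version. For general properties, Fischer and Fortnow~\cite{FF06} proved a separation of $O(1)$ versus $n^{\Omega(1)}$ queries. Their strings consist of many copies of an instance of a hard property, followed by a PCPP for it. With the PCPPs of~\cite{BS08,Din07}, this approach gives a lower bound of $n/\mathrm{polylog}\,n$. Dixit et al.~\cite{DRTV18} showed that erasing the proof already makes the property of~\cite{FF06} hard. Raskhodnikova, Ron-Zewi and Varma~\cite{RRV21} separated erasure-resilient from tolerant testing.

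The closest work to ours is by Ben-Eliezer, Fischer, Levi and Rothblum~\cite{BFLR20}. For every fixed $\ell$, they gave a constant-query testable property that requires $\Omega(n/\log^{(\ell)}n)$ queries in the tolerant and the erasure-resilient models. To our knowledge, this is the strongest separation known. It leaves open whether the lower bound can be linear.

\subparagraph{Short proofs for hard properties} The loss in these separations comes from the length of the proof. The main result of~\cite{BFLR20} is a property that requires $\Omega(n)$ queries to test and has a constant-query PCPP of length $O(n\log^{(\ell)}n)$. This leaves open whether length $O(n)$ is possible for any property that hard. General-purpose constant-query PCPs do not reach linear length; a recent construction~\cite{GJ26} has length $O(n\log n)$. For MAPs, Gur and Rothblum~\cite{GR18} gave, for every constant $\gamma>0$, a property that requires $\Omega(n^{1-\gamma})$ queries to test and has a constant-query verifier with a proof of length $O(\log n)$.

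\subsection{Our Results}\label{sec:results}

We answer both questions. All our lower bounds hold against adaptive algorithms with two-sided error.

\subparagraph{A linear separation} We prove the following theorem in Section~\ref{sec:linear}.

\begin{theorem}[Linear separation]\label{thm:linear}
There is a constant $c>0$ such that, for all integers $n\ge2000$ and $1\le t\le n/20$, some linear subspace $\cP\subseteq\F_2^n$ satisfies the following.
\begin{enumerate}
\item For every $\eps\in(0,1)$, it has a nonadaptive one-sided error $\eps$-tester with $4\lceil2/\eps\rceil$ queries.
\item Every $t$-erasure-resilient $\frac13$-tester for $\cP$, and hence every $t$-tolerant $\frac13$-tester, makes at least $ct$ queries.
\end{enumerate}
\end{theorem}

With $t=\lfloor\alpha n\rfloor$, the separation is $O(1/\eps)$ versus $\Omega(n)$, however small the constant $\alpha$ is. We keep the outline of~\cite{FF06,DRTV18}, in which a proof is attached to a hard instance and then erased. What changes is the hard property. We take the image of a sparse linear map in which every small constant fraction of the outputs is independent. Such maps go back to Gallager~\cite{Gal62}, and Bogdanov, Obata and Trevisan~\cite{BOT02} used them for linear lower bounds in property testing. Our observation is that a preimage under such a map is already a PCPP for its image.

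The property in Theorem~\ref{thm:linear} depends on $\alpha$, whereas each property in~\cite{FF06,BFLR20} works for all constants $\alpha$. We also determine what a single property can achieve. Let $Q_\cP(n,\alpha,\eps)$ be the least query complexity of an $\lfloor\alpha n\rfloor$-tolerant $\eps$-tester for $\cP$ on strings of length $n$.

\begin{corollary}[One property for all tolerances]\label{cor:single}
Each of the following holds for some property $\cP$ that has an $O(1/\eps)$-query $\eps$-tester for every $\eps$.
\begin{enumerate}
\item For every constant $\alpha\in(0,1/3)$, the function $Q_\cP(n,\alpha,1/3)$ is not $o(n)$.
\item For every constant $\alpha\in(0,1/3)$ and all large $n$, we have $Q_\cP(n,\alpha,1/3)\ge g(n)$. Here $g(n)=o(n)$ is an arbitrary function, fixed before $\cP$ is chosen.
\end{enumerate}
\end{corollary}

The first item gives a linear bound at infinitely many lengths. The second gives any sublinear bound at all large lengths. A linear bound at all large lengths is impossible.

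\begin{theorem}[Limit for a single property]\label{thm:limit}
Let $0<\eps<\eps'<1$. Suppose that $\cP$ has an $\eps$-tester whose query complexity does not depend on $n$. Then there is a constant $\alpha>0$ such that $\liminf_{n\to\infty}Q_\cP(n,\alpha,\eps')/n=0$.
\end{theorem}

\subparagraph{The price of tolerance} Next, we allow the standard tester any number of queries. Let $\Tol(n,q,t)$ be the largest query complexity of $t$-tolerant $\frac1{10}$-testing among all properties of $n$-bit strings that have a $q$-query $\frac1{20}$-tester. Define $\Tolna(n,q,t)$ in the same way, but with the $q$-query tester required to be nonadaptive. Let $\Erna(n,q,t)$ be the analogue of $\Tolna(n,q,t)$ for erasure-resilient testing. We write $\binom q{\le t}=\sum_{i=0}^t\binom qi$.

\begin{theorem}[Price of tolerance]\label{thm:price}
There are constants $\gamma,t_0>0$ such that the following hold for all integers $n\ge2000$, $q\ge160$ and $1\le t\le n/20$.
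\begin{enumerate}
\item $\Tolna(n,q,t)=\Theta(\min\{n,\ tq\log q\})$.
\item $\Erna(n,q,t)=\Theta(\min\{n,\ tq\})$, provided that $t\ge t_0$.
\item $\Tol(n,q,t)$ is $\Omega\big(\min\big\{n,\ t\binom q{\le t}^{\gamma}\big\}\big)$ and $O\big(\min\big\{n,\ t\binom q{\le t}^{3}\big\}\big)$.
\end{enumerate}
\end{theorem}

Thus, for nonadaptive testers, errors cost a factor of $\Theta(\log q)$ more than erasures, until the cost reaches $n$. The reason is that the \emph{location} of an error can carry about $\log q$ bits that the tester is able to read. By Item~3, a property can be testable with $O(\log n)$ queries and require $\Omega(n)$ queries when just $O(\log n)$ errors are to be tolerated.

\subparagraph{Proofs of proximity} Our constructions also give the optimal trade-off between proof length and query complexity for nonadaptive PCPPs of maximally hard properties.

\begin{theorem}[Short proofs for hard properties]\label{thm:pcpp}
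There is a constant $p_0$ such that, for all $p_0\le p\le n$, some property of $n$-bit strings requires $\Omega(n)$ queries to $\frac1{10}$-test and has a nonadaptive PCPP with proof length at most $p$ and query complexity $O\big(\frac{n}{p\,\eps}\big)$. For $\eps=1/10$, this query complexity is optimal among nonadaptive PCPPs of that length for properties that hard.

In addition, some property requires $\Omega(n)$ queries to $\frac1{10}$-test and has a MAP with proof length $O(\log n)$ and query complexity $O\big(\frac{\log n}{\eps}\big)$.
\end{theorem}

Taking $p=\Theta(n)$ gives linear length with $O(1/\eps)$ queries.

\section{Generic Transformations}\label{sec:generic}

In this section, we prove the upper bounds in Theorem~\ref{thm:price}, and then Theorem~\ref{thm:limit}. Our testers evaluate many candidate inputs on the same random seeds. Queries are reused in this way to remove the proof from a proof of proximity in~\cite{FGL14,GR18}. Frequently queried positions receive separate treatment in~\cite{KT00}, and all their assignments are tried in~\cite{FLV15,DGL21}.

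\subsection{Testing Many Restorations at Once}

Let $T$ be a randomized algorithm, and let $\cF$ be a set of at most $N$ inputs, called \emph{candidates}. A \emph{vote} on $\cF$ draws $R(N)=\lceil72\ln(20N)\rceil$ independent seeds and runs $T$ on every candidate with each of them. A candidate \emph{passes} if at least half of its runs accept.

\begin{lemma}\label{lem:vote}
With probability at least $19/20$, every candidate that $T$ accepts with probability at least $7/12$ passes, and no candidate that $T$ accepts with probability at most $1/3$ passes.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, a given candidate violates the statement with probability at most $e^{-2R(N)/144}\le1/(20N)$. Take a union bound over $\cF$.
\end{proof}

\begin{corollary}\label{cor:erasures}
If $\cP$ has a nonadaptive $q$-query $\eps$-tester, then, for all $t\ge1$, it has a $t$-erasure-resilient $\eps$-tester with $O(tq)$ queries.
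\end{corollary}
\begin{proof}
Hold a vote on the at most $2^t$ restorations of the input, and accept if one of them passes. All runs together read at most $qR(2^t)=O(tq)$ positions. After querying these positions, we can try all values for the erased ones among them and determine whether some restoration passes. Correctness follows from Lemma~\ref{lem:vote}.
\end{proof}

\subsection{From Standard to Tolerant Testers}

Errors, unlike erasures, are not marked. A vote on all strings within distance $t$ of the input would introduce a factor of $\log(n/t)$. We avoid it by correcting only positions on which the tester is seen to rely.

\begin{theorem}\label{thm:transform}
Suppose that $\cP$ has a $q$-query $\eps$-tester $T$, and let $t\ge1$. Set $D=q$ if $T$ is nonadaptive, and $D=q\binom q{\le t}$ otherwise. Then $\cP$ has a $t$-tolerant $(\eps+t/n)$-tester with $O(tD\log(2D))$ queries.
\end{theorem}

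Assume that $T$ never repeats a query, and fix the input $x$. For a seed $\omega$, let $Z(\omega)$ be the set of positions that $T$ queries, with seed $\omega$, on at least one string within distance $t$ of $x$.

We can find $Z(\omega)$ by querying $x$ only on $Z(\omega)$. To do so, traverse the decision tree for $\omega$. At each node, follow the true answer, and also follow the opposite answer if the current path has fewer than $t$ false answers. We call this \emph{exploring} $\omega$. It reveals the decision of $T$ with seed $\omega$ on every string within distance $t$ of $x$. At most $\binom q{\le t}$ nodes are visited at each of the $q$ levels that contain queries. If $T$ is nonadaptive, $Z(\omega)$ is just its query set. In both cases, $|Z(\omega)|\le D$.

\begin{algorithm}
\caption{Tolerant Tester from a Standard Tester $T$}\label{alg:tolerant}
\begin{algorithmic}[1]
\Require a number of errors $t$; oracle access to $x\in\{0,1\}^n$
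\State Explore $60t$ independent seeds, and let $H$ be the union of their sets $Z(\omega)$.
\State Let $\cF$ be the set of strings obtained from $x$ by flipping at most $t$ positions, all of them in $H$.
\State Hold a vote on $\cF$ by exploring $R(|\cF|)$ fresh seeds.
\State \textbf{Accept} if some candidate passes; \textbf{reject} otherwise.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
The tester is Algorithm~\ref{alg:tolerant}. Since $|H|\le60tD$, we have $|\cF|\le(60eD)^t$. So the algorithm explores $O(t\log(2D))$ seeds, at a cost of at most $D$ queries each.

If $\dist(x,\cP)\ge\eps n+t$, every candidate is $\eps$-far from $\cP$. By Lemma~\ref{lem:vote}, the algorithm rejects with probability at least $19/20$.

Now suppose that $x$ differs from some $x^*\in\cP$ on a set $W$ of at most $t$ positions. Let $p_v$ be the probability that $T$ queries position $v$ on input $x^*$. A random seed has $v\in Z(\omega)$ with probability at least $p_v$. Therefore,
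\[
\E\Big[\sum_{v\in W\setminus H}p_v\Big]\le\sum_{v\in W}p_v(1-p_v)^{60t}\le t\cdot\frac1{60t}=\frac1{60}.
\]
By Markov's inequality, the sum is at most $1/12$ with probability at least $4/5$. Fix such an $H$, and let $x'$ be the candidate obtained from $x$ by flipping $W\cap H$. It differs from $x^*$ only on $W\setminus H$. The runs of $T$ on $x'$ and on $x^*$ coincide unless the latter queries this set. So $T$ accepts $x'$ with probability at least $2/3-1/12=7/12$. By Lemma~\ref{lem:vote}, the algorithm accepts with probability at least $4/5-1/20>2/3$.
\end{proof}

The upper bounds in Theorem~\ref{thm:price} follow from Corollary~\ref{cor:erasures} and Theorem~\ref{thm:transform} with $\eps=1/20$, since $q\le\binom q{\le t}$ and $n$ queries always suffice.

\subsection{Constant-Query Testers}

A constant-query tester can spread significant query probability over only a constant number of scales. At a scale that it neglects, tolerance is cheap.

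\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By querying its whole decision tree, we can make the $\eps$-tester nonadaptive. Call the resulting tester $T$, and let the constant $D\ge1$ bound its query complexity.

Suppose that the theorem fails. Then, for every $\alpha\in(0,\eps'-\eps)$, there is $c(\alpha)>0$ such that $Q_\cP(n,\alpha,\eps')\ge c(\alpha)n$ for all large $n$. Let $K=12D$, and define
\[
\alpha_1=\frac{\eps'-\eps}2,\qquad \alpha_{i+1}=\min\Big\{\frac{\alpha_i}2,\ \frac{c(\alpha_i)}{200D}\Big\}\quad\text{for }i\in[K].
\]
Fix $n$ so large that $Q_\cP(n,\alpha_i,\eps')\ge c(\alpha_i)n>434D$ for all $i\in[K]$. Let $t_i=\lfloor\alpha_in\rfloor$, and note that $\sum_{i\in[K]}t_i\le n$.

Define the \emph{weight} of a position as the probability that $T$ queries it. The total weight is at most $D$. List the positions in order of nonincreasing weight. From the front of the list, cut off consecutive segments $I_K,I_{K-1},\dots,I_1$ with $|I_i|=t_i$. Some segment $I_i$ has weight at most $D/K=1/12$. Let $H$ be the set of positions that precede it. Then $|H|\le2\alpha_{i+1}n$, and every set of at most $t_i$ positions outside $H$ has weight at most $1/12$.

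On input $x$, hold a vote on the strings obtained from $x$ by flipping at most $t_i$ positions of $H$, and accept if one of them passes. If $x$ is $\eps'$-far from $\cP$, all candidates are $\eps$-far. If $\dist(x,\cP)\le t_i$, some candidate differs from a member of $\cP$ only on a set of weight at most $1/12$, so $T$ accepts it with probability at least $7/12$. By Lemma~\ref{lem:vote}, we have a $t_i$-tolerant $\eps'$-tester. Its query complexity is at most
\[
D\cdot R\big(2^{|H|}\big)\le D(50|H|+217)\le\frac{c(\alpha_i)n}2+217D<c(\alpha_i)n,
\]
a contradiction.
\end{proof}

\section{A Linear Separation for Constant-Query Testers}\label{sec:linear}

In this section, we prove Theorem~\ref{thm:linear} and Corollary~\ref{cor:single}. Throughout the rest of the paper, $\delta=10^{-11}$. We make no attempt to optimize constants.

\subsection{A Sparse Code That Is Hard to Test}

The next two lemmas are standard (see~\cite{Gal62,BOT02}). We include their proofs for completeness.

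\begin{lemma}\label{lem:matrix}
For every integer $k\ge1$ and $r=200k$, there is a matrix $A\in\F_2^{r\times k}$ with at most three ones in each row, such that every set of at most $\delta r$ rows is linearly independent.
\end{lemma}
\begin{proof}
Let each row be a sum of three unit vectors, with all $3r$ indices chosen uniformly and independently from $[k]$. A given set of $a$ rows sums to zero only if its $3a$ indices can be split into pairs of equal indices. There are at most $(3a)^{3a/2}$ pairings, and each consists of equal pairs with probability $k^{-3a/2}$. For $1\le a\le\delta r$, the probability that some $a$ rows sum to zero is thus at most
\[
\Big(\frac{200ek}a\Big)^a\Big(\frac{3a}k\Big)^{3a/2}\le\Big(3000\sqrt{a/k}\Big)^a\le\Big(3000\sqrt{200\delta}\Big)^a\le3^{-a}.
\]
These bounds sum to less than $1$.
\end{proof}

For each $k$, fix such a matrix $A$, and let $\cC_k=\{Ay:y\in\F_2^k\}\subseteq\F_2^r$. Call a set of strings \emph{$a$-wise uniform} if a uniformly random member of it is uniformly distributed on every set of at most $a$ positions. By Lemma~\ref{lem:matrix}, the code $\cC_k$ is $\delta r$-wise uniform.

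\begin{lemma}\label{lem:code-hard}
Suppose that an algorithm with oracle access to $z\in\F_2^r$ accepts every $z\in\cC_k$, and rejects every $z$ that is $\frac25$-far from $\cC_k$, with probability at least $2/3$. Then its expected number of queries on a uniformly random $z\in\F_2^r$ is at least $\delta r/4$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound over $\cC_k$, a uniform $z$ fails to be $\frac25$-far with probability at most $2^ke^{-r/50}=(2e^{-4})^k<1/20$. So the algorithm accepts a uniform $z$ with probability at most $1/3+1/20$.

Modify the algorithm so that it stops and accepts whenever it is about to exceed $\delta r$ queries. The modified algorithm accepts a random member of $\cC_k$ with probability at least $2/3$. Since $\cC_k$ is $\delta r$-wise uniform, it accepts a uniform $z$ with the same probability. Hence, on a uniform $z$, the original algorithm exceeds $\delta r$ queries with probability at least $2/3-1/3-1/20>1/4$.
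\end{proof}

\subsection{The Property and Its Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $k=\min\{t,\lfloor n/2000\rfloor\}$, $r=200k$ and $u=\lfloor(n-k)/r\rfloor$. Then $t\le r\le n/10$ and $ur\ge n-k-r\ge0.89n$. Define
\[
\cP=\big\{(y,\underbrace{Ay,\dots,Ay}_{u\text{ copies}},w):\ y\in\F_2^k,\ w\in\F_2^{\,n-k-ur}\big\}.
\]
Call the $ur$ positions of the middle part the \emph{data positions}.

Consider the following test, where $y$ denotes the first $k$ bits of the input $x$. Pick a uniformly random position in $[n]$. If it is the $i$-th position of one of the $u$ copies, reject unless its value is $(Ay)_i$. The test makes at most four nonadaptive queries and never rejects a member of $\cP$. Flipping all data positions at which it rejects turns $x$ into a member of $\cP$. So it rejects with probability at least $\dist(x,\cP)/n$. Repeating it $\lceil2/\eps\rceil$ times proves Item~1.

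For Item~2, let $T$ be a $t$-erasure-resilient $\frac13$-tester for $\cP$. Given oracle access to $z\in\F_2^r$, run $T$ on the string $(\perp^k,z,\dots,z,0,\dots,0)$ with $u$ copies of $z$. This string has $k\le t$ erasures, and each query to it costs at most one query to $z$. If $z=Ay$, filling in $y$ gives a restoration in $\cP$. If $z$ is $\frac25$-far from $\cC_k$, every restoration differs from every member of $\cP$ on at least $\frac25ur\ge n/3$ data positions. By Lemma~\ref{lem:code-hard}, the tester $T$ makes at least $\delta r/4\ge\delta t/4$ queries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
At length $n$, use the property of Theorem~\ref{thm:linear} with a parameter $t=t(n)$ specified below. If $n$ or $t(n)$ is outside the range of that theorem, use $\{0,1\}^n$.

For Item~1, let $t(n)=\lfloor n/(20\cdot2^{\nu})\rfloor$, where $2^\nu$ is the largest power of two that divides $n$. Given $\alpha$, fix $\nu$ with $2^{-\nu}/20\le\alpha$. For all large odd multiples $n$ of $2^\nu$, we have $Q_\cP(n,\alpha,1/3)\ge c\lfloor n/(20\cdot2^\nu)\rfloor$.

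For Item~2, let $t(n)=\max\{1,\lceil g(n)/c\rceil\}$. For every constant $\alpha>0$, this is at most $\min\{\alpha n,n/20\}$ for all large $n$.
\end{proof}

\section{Separations for All Query Complexities}\label{sec:general}

In this section, we prove the lower bounds in Theorem~\ref{thm:price}. We change the property of Section~\ref{sec:linear} in two ways. First, each bit of $Ay$ is replaced with a long randomized encoding. The encoding can be checked quickly with the help of a short \emph{pointer}, but without the pointer one has to read a constant fraction of it to learn the bit. Second, $y$ and the pointers are stored in a form that has few ones, so that a few errors can wipe them out.

\subsection{Encoding a Single Bit}

We use cosets of a linear code, as in the wire-tap codes of Ozarow and Wyner~\cite{OW84}, on the blocks of a hidden partition. Let $\Pi$ be a partition of $[L]$ into blocks of size $b$. A set $S\subseteq[L]$ \emph{overloads} $\Pi$ if some block contains more than $\delta b$ elements of $S$.

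\begin{lemma}\label{lem:encoding}
There are a constant $\beta>0$ and integer constants $b_0,\ell_0\ge1$ for which the following holds. Let $b\ge b_0$ and $0\le\mu\le b$ be integers, and let $L=b2^\mu$ and $M=2^{\mu+\ell_0}$. Then there are partitions $\Pi_1,\dots,\Pi_M$ of $[L]$ into blocks of size $b$, and sets $E_{\sigma,j}\subseteq\{0,1\}^L$ for $\sigma\in\{0,1\}$ and $j\in[M]$, such that:
\begin{enumerate}
\item $E_{\sigma,j}$ is a product, over the blocks of $\Pi_j$, of nonempty $\delta b$-wise uniform sets;
\item for all $j,j'\in[M]$, every string in $E_{0,j}$ is at distance at least $L/3$ from every string in $E_{1,j'}$;
\item every set $S\subseteq[L]$ of size at most $\beta L$ overloads $\Pi_j$ for at most $\delta M/8$ indices $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=\delta/8$, $\beta=2^{-3/\delta}$ and $\ell_0=\lceil\log(4/\eta)\rceil$. Let $b_0\ge4/\eta$ be a sufficiently large constant.

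We first choose the partitions, uniformly and independently. Fix a set $S$ with $|S|\le\beta L$. A given block is a uniformly random $b$-element subset of $[L]$. It contains more than $\delta b$ elements of $S$ with probability at most $2^b\beta^{\delta b}=2^{-2b}$. A partition has $2^\mu\le2^b$ blocks, so $S$ overloads it with probability at most $2^{-b}$. By a union bound over $S$ and over sets of indices, Item~3 fails with probability at most
\[
2^L\cdot2^M\cdot2^{-b\eta M}\le2^{-b\eta M/2}<1.
\]
Here we used that $L$ and $M$ are both at most $b\eta M/4$. Fix partitions that satisfy Item~3.

Let $B\subseteq\F_2^b$ be the projection of $\cC_{\lceil b/200\rceil}$ onto its first $b$ positions. It is a $\delta b$-wise uniform subspace of dimension at most $b/100$. Let $B_j\subseteq\F_2^L$ be the product of copies of $B$ over the blocks of $\Pi_j$. Set $E_{\sigma,j}=a_{\sigma,j}+B_j$, where the shifts $a_{\sigma,j}\in\F_2^L$ are uniform and independent. Item~1 holds for every choice of shifts.

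For fixed $v\in B_j$ and $v'\in B_{j'}$, the string $a_{0,j}+v+a_{1,j'}+v'$ is uniform. It has fewer than $L/3$ ones with probability at most $e^{-L/18}$. So Item~2 fails with probability at most
\[
M^2\,2^{L/50}e^{-L/18}\le4^{\ell_0}L^2e^{-L/25}.
\]
This is less than $1$, since $L\ge b_0$ and $b_0$ is large.
\end{proof}

\subsection{The Property}\label{sec:property}

The property has integer parameters $k\ge1$, $b\ge b_0$, $0\le\mu\le b$ and $h\ge1$. Let $r=200k$, and let $A$ be the matrix that defines $\cC_k$. Take $L$, $M$, $\Pi_j$ and $E_{\sigma,j}$ from Lemma~\ref{lem:encoding}. Set
\[
\ell=\mu+\ell_0\qquad\text{and}\qquad s=\lceil(k+r\ell)/h\rceil\le\lceil201k\ell/h\rceil.
\]
The parameters are \emph{feasible} for length $n$ if
\begin{equation}\label{eq:feasible}
rL=200kb2^\mu\le n/10\qquad\text{and}\qquad s2^h\le n/10.
\end{equation}
For feasible parameters, we divide a string of length $n$ into a witness part, a data part and unconstrained padding.

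\subparagraph{The witness part} A \emph{witness} is a tuple $(y,j_1,\dots,j_r)$, where $y\in\F_2^k$ and each \emph{pointer} $j_i$ is in $[M]$. Since $M=2^\ell$, we can identify witnesses with strings of $k+r\ell$ bits. The witness part consists of $s$ \emph{cells}. A cell has $2^h-1$ positions, indexed by the nonzero vectors of $\F_2^h$. Its \emph{value} is the sum of the indices of the positions that hold a one. This use of the Hamming code is known in steganography as matrix embedding~\cite{Cra98}.

The witness \emph{stored} in a string is given by the first $k+r\ell$ bits of the concatenated cell values. Every string stores some witness, and every witness can be stored with at most one nonzero bit per cell. For $h=1$, a cell is a single bit.

\subparagraph{The data part} The data part consists of $r$ \emph{rows}. Each row consists of $u=\lfloor0.9n/(rL)\rfloor$ \emph{segments} of length $L$. By~\eqref{eq:feasible}, its total length $urL$ is between $0.8n$ and $0.9n$. The data part \emph{agrees} with a witness $(y,j_1,\dots,j_r)$ if, for all $i\in[r]$, every segment of row $i$ is in $E_{(Ay)_i,j_i}$. It is \emph{valid} if it agrees with some witness.

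\begin{definition}\label{def:property}
The property $\cP(k,b,\mu,h)$ consists of the $n$-bit strings whose data part agrees with the witness that they store.
\end{definition}

\subsection{Analysis}

\begin{lemma}\label{lem:easy}
For every $\eps\in(0,1)$, the property $\cP(k,b,\mu,h)$ has a one-sided error $\eps$-tester with at most
\[
\lceil2/\eps\rceil\cdot\big(b+(\ell/h+5)2^h\big)
\]
queries. The tester is nonadaptive if $\mu=0$.
\end{lemma}
\begin{proof}
Repeat the following test $\lceil2/\eps\rceil$ times. Pick a uniformly random position in $[n]$, and do nothing if it is outside the data part. Otherwise, suppose that it is position $v$ of a segment of row $i$. Read the at most $\ell/h+2$ cells that hold $j_i$, and the at most three cells that determine $(Ay)_i$. In the chosen segment, read the block of $\Pi_{j_i}$ that contains $v$. Reject if its content is not in the corresponding factor of the product $E_{(Ay)_i,j_i}$.

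Members of the property are never rejected. For every input, the stored witness determines a partition of the data part into blocks. The test rejects with probability equal to the total size of the violated blocks, divided by $n$. Rewriting these blocks produces a member of the property. So each test rejects an $\eps$-far input with probability at least $\eps$.

If $\mu=0$, each segment is a single block, and the queries do not depend on $j_i$.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $T$ be an algorithm with oracle access to the data part. Suppose that, with probability at least $2/3$, it accepts every valid data part, and rejects every data part at distance at least $n/10$ from all valid ones. Then $T$ makes at least $\beta\delta rL/8=\Omega(kb2^\mu)$ queries.
\end{lemma}

\begin{algorithm}
\caption{Simulation of $T$ on $X_z$ with Oracle Access to $z\in\F_2^r$}\label{alg:simulation}
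\begin{algorithmic}[1]
\State For each $i\in[r]$, draw $j_i\in[M]$ uniformly, \textbf{set} $S_i\gets\emptyset$, and declare row $i$ closed.
\For{each query of $T$, say to position $v\in[L]$ of a segment of row $i$}
\If{row $i$ is closed}
\State \textbf{Set} $S_i\gets S_i\cup\{v\}$.
\If{$|S_i|>\beta L$ or $S_i$ overloads $\Pi_{j_i}$}\label{step:check}
\State Query $z_i$, and declare row $i$ open.
\State Draw the segments of row $i$ from $E_{z_i,j_i}$, conditioned on the earlier answers in this row.
\EndIf
\EndIf
\State Answer with a uniform bit if row $i$ is closed, and from the drawn segments otherwise.
\EndFor
\State Output the decision of $T$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Let $N$ be the query complexity of $T$, and assume that $T$ never repeats a query. For $z\in\F_2^r$, define a random data part $X_z$ as follows. Choose independent uniform pointers $j_1,\dots,j_r$. Then choose each segment of each row $i$ uniformly and independently from $E_{z_i,j_i}$.

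If $z\in\cC_k$, then $X_z$ is always valid. Suppose instead that $z$ is $\frac25$-far from $\cC_k$, and consider a data part that agrees with a witness whose first component is $y$. At least $2r/5$ rows have $z_i\ne(Ay)_i$. By Item~2 of Lemma~\ref{lem:encoding}, the distance from this data part to $X_z$ is at least
\[
\frac{2r}5\cdot u\cdot\frac L3\ge\frac2{15}\cdot0.8n\ge\frac n{10}.
\]
So running $T$ on $X_z$ solves the problem in Lemma~\ref{lem:code-hard}.

Algorithm~\ref{alg:simulation} simulates this run exactly. To see this, condition on the pointers. The rows of $X_z$ are then independent. As long as $S_i$ does not overload $\Pi_{j_i}$, at most $\delta b$ positions have been queried in each block of each segment of row $i$. By Item~1 of Lemma~\ref{lem:encoding}, the bits of $X_z$ at these positions are uniform and independent. So every answer given from a closed row has the correct conditional distribution. For open rows, this holds by construction.

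It remains to count the queries to $z$, that is, the opened rows. Say that row $i$ opens \emph{late} if $|S_i|>\beta L$ at the moment it opens, and \emph{early} if it opens with $|S_i|\le\beta L$. At most $N/(\beta L)$ rows open late.

\begin{claim}\label{clm:early}
For every $z$ and $i$, row $i$ opens early with probability at most $\delta/8$.
\end{claim}
\begin{proof}
Let $T$ and each of the rows use separate random coins. Fix all randomness other than $j_i$. Consider a modified run in which Step~\ref{step:check} omits the overload check for row $i$. Stop this run when $|S_i|$ exceeds $\beta L$ or when $T$ halts. The modified run does not depend on $j_i$. Let $S^*$ be the last value of $S_i$ in it that has size at most $\beta L$.

The real run coincides with the modified run until row $i$ opens. If the row opens early, then a subset of $S^*$ overloads $\Pi_{j_i}$, and so does $S^*$ itself. Since $S^*$ is fixed and $j_i$ is uniform, Item~3 of Lemma~\ref{lem:encoding} bounds the probability of this event by $\delta/8$.
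\end{proof}

By Claim~\ref{clm:early}, the simulation makes at most $\delta r/8+N/(\beta L)$ queries in expectation, for every $z$. By Lemma~\ref{lem:code-hard}, this quantity is at least $\delta r/4$. Hence $N\ge\beta\delta rL/8$.
\end{proof}

\begin{corollary}\label{cor:hard}
If $t\ge s$, every $t$-tolerant $\frac1{10}$-tester for $\cP(k,b,\mu,h)$ makes $\Omega(kb2^\mu)$ queries. If, in addition, $h=1$, the same holds for $t$-erasure-resilient $\frac1{10}$-testers.
\end{corollary}
\begin{proof}
Complete a given data part to an $n$-bit string by filling the witness part and the padding with zeros. If the data part is valid, flipping at most one bit in each of the $s$ cells gives a member of the property. If the data part is at distance at least $n/10$ from all valid ones, the string is $\frac1{10}$-far from the property, whatever the witness part contains. So a tolerant tester yields an algorithm as in Lemma~\ref{lem:hard}. If $h=1$, the witness part has $s$ positions, and we can erase it instead.
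\end{proof}

\subsection{Choosing the Parameters}

We now complete the proof of Theorem~\ref{thm:price}. In all cases, we use $b=\lfloor q/80\rfloor$. By Lemma~\ref{lem:easy}, the property then has a $q$-query $\frac1{20}$-tester whenever
\begin{equation}\label{eq:budget}
(\ell/h+5)2^h\le q/80.
\end{equation}

\begin{proof}[Proof of the lower bounds in Items 1 and 2]
Let $h(q)=\lfloor\frac12\log q\rfloor$ for Item~1, and $h(q)=1$ for Item~2. Set $t_0=201\ell_0$. In both cases, we need a lower bound of $\Omega(\min\{n,tqh(q)\})$.

Let $q_0$ be a sufficiently large constant. If $q<q_0$ or $tq_0h(q_0)>n$, a bound of $\Omega(t)$ suffices. Theorem~\ref{thm:linear} provides it, because its property has a nonadaptive $\frac1{20}$-tester with $160$ queries.

Otherwise, replace $q$ with the largest integer $q'\in[q_0,q]$ that satisfies $tq'h(q')\le n$. Increasing $q'$ by one multiplies $q'h(q')$ by at most $4$, so the target bound changes by at most a constant factor. We may thus assume that $q\ge q_0$ and $tqh\le n$, where $h=h(q)$.

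Set $\mu=0$, so that $\ell=\ell_0$, and let $k=\lfloor th/(201\ell_0)\rfloor$. We have $k\ge1$, because $q_0$ is large in Item~1 and $t\ge t_0$ in Item~2. Also, $s\le t$. Since $2^h\le\sqrt q$ and $q_0$ is large, \eqref{eq:budget} holds and $b\ge b_0$. The parameters are feasible, because $200kb\le thq/80\le n/10$ and $s2^h\le t\sqrt q\le n/10$. The tester of Lemma~\ref{lem:easy} is nonadaptive, and Corollary~\ref{cor:hard} gives a lower bound of $\Omega(kb)=\Omega(tqh)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Item 3]
Let $V=\binom q{\le t}$ and $\tau=\min\{t,q\}$. Set $\tau_0=\max\{1500,\,1000\ell_0,\,80b_0\}$ and $\gamma=1/(2\tau_0)$.

Item~1 gives $\Tol(n,q,t)=\Omega(\min\{n,tq\})$. This suffices if $tq>n$. It also suffices if $\tau<\tau_0$, since then $V\le q^{2\tau}$ implies $V^\gamma\le q$. So assume that $tq\le n$ and $\tau\ge\tau_0$. In particular, $b\ge b_0$.

Let $h=\lfloor\log(2q/\tau)\rfloor\ge1$ and $k=\lfloor t/\tau\rfloor\ge1$. Then
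\[
2^h\le\frac{2q}\tau,\qquad \tau h\le\tau2^{h-1}\le q,\qquad \log V\le\tau\log\frac{eq}\tau\le3\tau h,\qquad kb\ge\frac t{2\tau}\cdot\frac q{160}\ge\frac t{320}.
\]
Let $\mu$ be the largest integer in $[0,\tau h/1000]$ with $200kb2^\mu\le n/10$. It exists because $200kb\le2.5\,tq/\tau\le n/10$. We have $\mu\le q/1000\le b$ and $\ell=\mu+\ell_0\le\tau h/500$. It follows that $201k\ell\le th$, so $s\le t$ and $s2^h\le2tq/\tau\le n/10$. Thus the parameters are feasible. Inequality~\eqref{eq:budget} holds because
\[
(\ell/h+5)2^h\le\Big(\frac\tau{500}+5\Big)\frac{2q}\tau=\frac q{250}+\frac{10q}\tau\le\frac q{80}.
\]
Corollary~\ref{cor:hard} gives a lower bound of $\Omega(kb2^\mu)$. By the maximality of $\mu$, either $kb2^\mu>n/4000$, or $2^{\mu+1}>2^{\tau h/1000}\ge V^{1/3000}\ge V^\gamma$. The bound is $\Omega(n)$ in the first case and $\Omega(tV^\gamma)$ in the second.
\end{proof}

\section{Relations to Proofs of Proximity}\label{sec:proofs}

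In this section, we prove Theorem~\ref{thm:pcpp} by moving the witness from the input to the proof.

\begin{proof}[Proof of Theorem~\ref{thm:pcpp}]
For feasible parameters with $h=1$, let $\cP'$ be the set of $n$-bit strings whose data part is valid. By Lemma~\ref{lem:hard}, every $\frac1{10}$-tester for $\cP'$ makes $\Omega(kb2^\mu)$ queries.

Our verifier for $\cP'$ expects a proof $\pi$ of length $s$. It runs the tester of Lemma~\ref{lem:easy} on the string $x^\pi$ obtained from $x$ by replacing the witness part with $\pi$. If $x\in\cP'$, then $x^\pi\in\cP(k,b,\mu,1)$ for some $\pi$. On the other hand, for every $x$ and $\pi$,
\[
\dist\big(x^\pi,\cP(k,b,\mu,1)\big)\ge\dist(x^\pi,\cP')=\dist(x,\cP').
\]
So the verifier is correct. It makes $O((b+\ell)/\eps)$ queries, and it is nonadaptive if $\mu=0$.

For the PCPP, let $p_0=5000\ell_0b_0$, and set $\mu=0$, $k=\lfloor p/p_0\rfloor$ and $b=\lfloor n/(2000k)\rfloor$. Then $b\ge b_0$ and $s\le201k\ell_0\le p/20$, so the parameters are feasible. We have $kb=\Omega(n)$ and $b+\ell=O(n/p)$, as required.

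The optimality argument is standard (cf.~\cite{GR18}). Suppose that a property has a nonadaptive PCPP with proof length $p$ that makes $q$ queries for $\eps=1/10$. Hold a vote, using the verifier, on the $2^p$ pairs $(x,\pi)$, and accept if one of them passes. By Lemma~\ref{lem:vote}, this is a $\frac1{10}$-tester with $O(pq)$ queries. If testing requires $\Omega(n)$ queries, then $q=\Omega(n/p)$.

For the MAP, let $n$ be large, $k=1$ and $b=\lceil\log n\rceil$. Let $\mu$ be the largest integer with $200b2^\mu\le n/10$. Then $0\le\mu\le b$ and $s=1+200\ell=O(\log n)$, so the parameters are feasible. We have $kb2^\mu=\Omega(n)$ and $b+\ell=O(\log n)$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

We showed that a property with a constant-query tester can require a linear number of queries to test tolerantly, and that a maximally hard property can have a constant-query PCPP of linear length. For nonadaptive testers, we determined the worst-case price of errors and of erasures up to constant factors. In the worst case, one cannot do better than to find the positions on which the tester relies and try their restorations. Several questions remain.

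\begin{itemize}
\item For adaptive testers, our upper and lower bounds differ in the exponent of $\binom q{\le t}$. What is the right exponent?
\item The lower bound of Theorem~\ref{thm:linear} holds already for erasures. Can a property be testable with constantly many queries in the presence of $\alpha n$ erasures, and yet require $\Omega(n)$ queries in the presence of $\alpha n$ errors?
\item Our linear-length PCPPs use the special form of our properties. They do not tell us whether every property with linear-size circuits has a constant-query PCPP of linear length.
\end{itemize}

\end{document}
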